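\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\Pb}{\mathbb P}
\newcommand{\El}{\mathcal L}\newcommand{\Non}{\mathcal N}
\newcommand{\eo}{\mathbf e_1}\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\pp}{\mathfrak p}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spec}{spec}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stability of wave trains in reaction-diffusion systems against nonlocalized noise on exponentially long time scales}
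\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffusive stability theory of wave trains perturbs the wave once, at the initial time. We study perturbations that act everywhere and never stop: additive noise of strength $\eps$ that is white in time and homogeneous in space. For every spectrally stable wave train we determine, up to constants, how far the solution strays from the translates of the wave. On a domain of diameter $T$ and over a time $T$, this distance is of order $\eps\log T$ in the plane and of order $\eps\sqrt{\log T}$ in dimension three and higher, as long as these quantities are small. Uniform stability therefore lasts for times that are exponential in $1/\eps$ and in $1/\eps^2$, respectively. During this time the whole domain keeps one deterministic phase, with fluctuations that are Gaussian to leading order. The proof needs no maximum principle and no renormalization constants. It combines Gaussian concentration with a regularity estimate in random coordinates generated by the solution itself.
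\end{abstract}

\section{Introduction}

This paper concerns the robustness of spatially periodic traveling waves against weak noise. We consider the reaction-diffusion system
\begin{equation}\label{RD}
du=\big(D\Delta u+f(u)\big)\,dt+\eps\,\sigma*dW,\qquad x\in\T=(\R/L\Z)^d,\quad t\ge0,\quad u\in\R^N .
\end{equation}
Here $d,L,N$ are positive integers, the matrix $D$ is symmetric and positive definite, $f$ is smooth, $\sigma\in C_c^\infty(\R^d,\R^{N\times N})$, and $W$ is a cylindrical Wiener process on $L^2(\T,\R^N)$. We assume that the system with $\eps=0$ has a \emph{wave train} $u_\infty(x_1-ct)$ with a nonconstant $1$-periodic profile. Thus $L$ counts wavelengths, and it may be exponentially large in $1/\eps$.

We ask how long the solution that starts at the wave train stays close to it, and whether distant parts of the domain remain in phase.

We first recall what is known for $\eps=0$. The linearization about a wave train has no spectral gap, and perturbations relax by diffusion of the phase. For localized perturbations on the line, this was proved in \cite{SCH,JZ,SSSU}. De Rijk and Sandstede \cite{dRS} showed that in the plane the faster diffusive decay can be traded for localization: it suffices that the perturbation decays away from a line. They suggested that still larger classes of perturbations should be admissible when $d\ge3$. Localization has since been removed altogether for wave trains on the line \cite{dR,AdR}, and nonlocalized perturbations of planar fronts are treated in \cite{dRvW}. In all these works the perturbation sits in the initial condition, and the nonlinear argument closes because gradients decay in time.

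Under noise nothing decays. The modulation theory of \cite{DSSS} suggests that the phase $\psi$ obeys a Kardar--Parisi--Zhang (KPZ) equation
\begin{equation}\label{KPZ}
\psi_t=\alpha\,\partial_1\psi+d_\parallel\partial_1^2\psi+d_\perp\Delta_\perp\psi+H(\nabla\psi)+\text{noise},
\end{equation}
where $H$ is a quadratic form of arbitrary signature. On this basis it was predicted in \cite{BGHJM,GMSB} that noisy oscillations keep a common phase only when $d>2$. However, $H(\nabla\psi)$ has size $\eps^2$ at all times, so a Duhamel iteration about the wave train breaks down at $t\sim\eps^{-2}$. Beyond that time the noise changes the frequency and the group velocity, and every order in $\eps$ of these corrections eventually matters.

We prove stability on exponentially long time scales for \emph{every} spectrally stable wave train. For $L=T$, the largest distance in $L^\infty$ between the solution and the translates of the wave train during $[0,T]$ is, with high probability, at most of order
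\begin{equation}\label{scales}
\eps T^{1/4}\sqrt{\log T}\quad(d=1),\qquad\quad \eps\log T\quad(d=2),\qquad\quad \eps\sqrt{\log T}\quad(d\ge3),
\end{equation}
provided this quantity is small. If the noise couples to the phase, the distance is also at least of this order. A small tolerance $\delta$ is therefore reached when $\log T\asymp\delta/\eps$ in the plane, and when $\log T\asymp\delta^2/\eps^2$ in higher dimensions. In particular, planar wave trains do not follow the Arrhenius law that governs waves with a spectral gap. We also show that the phase is a deterministic function of time plus a Gaussian field, up to a smaller error. The variance of this field grows logarithmically in the plane and stays bounded when $d\ge3$.

The main difficulty is to control the corrections to all orders. We never compute them. Instead, we estimate how the solution responds to a change of the noise, and apply Gaussian concentration. The response solves the linearization about the noisy solution, which contains a random drift. We remove this drift by using the responses to a change of the wave vector as spatial coordinates. In these coordinates the linearization is a small perturbation of the heat equation, and maximal regularity applies. The same estimate controls the response of the coordinates themselves, so the argument closes after one step.

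Several questions remain open. Our time horizon is finite, and we do not prove phase coherence for all times when $d\ge3$. That would require control of the rare large fluctuations, about which spectral stability gives no information. In the plane we expect the pattern to persist in a modulated sense until $\log T\sim\eps^{-2}$, well after uniform closeness is lost; we do not reach this scale when $L=T$. Finally, we bound the correction to the wave speed but do not show that it converges.

\begin{rem}
Stability on exponentially long time scales is known for noisy waves whose neutral modes are separated by a spectral gap \cite{HH,MAC}, including planar fronts on cylinders \cite{vdBH}. A wave train on $\T$ has a gap of size $L^{-2}$, so arguments based on the gap require $L$ to be at most a power of $1/\eps$. Patterns on unbounded domains with homogeneous noise have been described by amplitude equations on polynomial time scales \cite{BBS}. To our knowledge, no earlier result reaches exponential scales in both space and time for general wave trains.
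\end{rem}

\begin{rem}
More is known for the scalar equation \eqref{KPZ} with special $H$. In the isotropic case, the Cole--Hopf transform yields Gaussian fluctuations for all times when $d\ge3$ \cite{MU,DGRZ}. For $d=2$ it gives access to the regime $\log T\sim\eps^{-2}$ \cite{CD,CSZ}. A trace-free $H$ is treated in \cite{CET} by means of an explicit Gaussian invariant measure. System \eqref{RD} has neither of these structures.
\end{rem}

\begin{rem}
The separation of critical and damped modes goes back to \cite{SCH}, and the phase ansatz to \cite{DSSS,JZ}. As in \cite{dRS}, we gain regularity in the original coordinates and use shifted coordinates for the long-time estimates. Removing a drift by a change of variables is due to Zvonkin \cite{ZVO}, and is related to the use of correctors in \cite{AL}. The combination of sensitivity estimates with concentration is borrowed from stochastic homogenization \cite{GO}, where correctors of the linearized equation appear in \cite{FN}.
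\end{rem}

\section{Main results}

We pass to the frame that moves with the wave. The law of the noise does not change, and the problem becomes
\begin{equation}\label{co}
du=\big(D\Delta u+c\,\partial_1u+f(u)\big)\,dt+\eps\,\sigma*dW,\qquad u(x,0)=u_\infty(x_1).
\end{equation}
Functions on $\T$ are identified with periodic functions on $\R^d$.

\subsection{Spectral stability}

The linearization $\El=D\Delta+c\,\partial_1+f'(u_\infty)$ maps $e^{i\nu\cdot x}v(x_1)$ to $e^{i\nu\cdot x}\El_\nu v$. Here $\nu=(\nu_1,\nu_\perp)\in\Omega=[-\pi,\pi]\times\R^{d-1}$, and
\[
\El_\nu=D\big((\partial_1+i\nu_1)^2-|\nu_\perp|^2\big)+c(\partial_1+i\nu_1)+f'(u_\infty)
\]
acts on $L^2_{\rm per}(0,1)$ with compact resolvent.

\begin{defi}
The wave train is \emph{spectrally stable} if
\begin{itemize}
\item[(D1)] $0$ is an algebraically simple eigenvalue of $\El_0$, and all other eigenvalues have negative real part;
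\item[(D2)] there is $\theta>0$ with $\re\spec(\El_\nu)\le-\theta|\nu|^2$ for all small $\nu$;
\item[(D3)] $\re\spec(\El_\nu)<0$ for all $\nu\in\Omega\setminus\{0\}$.
\end{itemize}
\end{defi}

These are the hypotheses of \cite{dRS}, and they are the same for all $d\ge2$. When $D$ is the identity, they follow from spectral stability on the line. By analytic perturbation theory, the zero eigenvalue continues to a simple eigenvalue
\[
\lambda(\nu)=i\alpha\nu_1-d_\parallel\nu_1^2-d_\perp|\nu_\perp|^2+O(|\nu|^3),\qquad \alpha\in\R,\quad d_\parallel,d_\perp>0 .
\]
Its eigenfunction $q_\nu$ and adjoint eigenfunction $q^{\rm ad}_\nu$ are smooth in $\nu$. We normalize them by $q_0=u_\infty'$, $q_{-\nu}=\overline{q_\nu}$ and $\langle q_\nu^{\rm ad},q_\nu\rangle=1$. The coupling of the noise to the phase is measured by $s=s(0)\ge0$, where
\[
s(\nu)^2=\int_0^1\Big|\int_{\R^d}\sigma(x-y)^{\top}q^{\rm ad}_\nu(x_1)e^{i\nu\cdot(x-y)}dx\Big|^2dy_1 .
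\]

\subsection{Statement of results}

For an integer time horizon $T$ we set
\[
\kappa=\Big(\sum_{j=1}^{\min\{T,L^2\}}j^{-d/2}\Big)^{1/2},\qquad
\Lambda=\eps\kappa\sqrt{\log(LT)},\qquad
\dist(u)=\inf_{a\in\R}\|u-u_\infty(\cdot+a)\|_\infty .
\]
For $L=T$, the number $\Lambda$ has the size given in \eqref{scales}. Our first result holds on every torus.

\begin{theo}\label{thm1}
Assume (D1)--(D3). There exist $\Lambda_0>0$ and $C,T_0>1$ such that the following holds for all $\eps>0$ and all integers $L\ge1$, $T\ge T_0$ with $\Lambda\le\Lambda_0$. With probability at least $1-(LT)^{-1}$, the solution of \eqref{co} exists on $[0,T]$ and satisfies
\[
\sup_{0\le t\le T}\dist(u(t))\le C\Lambda .
\]
In addition, there are smooth random phase functions $\psi_0,\dots,\psi_T$ on $\T$ such that, on the same event,
\[
\sup_{x}\big|u(x-\psi_n(x)\eo,n)-u_\infty(x_1)\big|+\|\nabla\psi_n\|_\infty\le C\eps\sqrt{\log(LT)},\qquad 0\le n\le T .
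\]
\end{theo}

Our second result concerns domains so large that the phase cannot diffuse across them. It identifies the phase and shows that Theorem~\ref{thm1} is sharp.

\begin{theo}\label{thm2}
Assume (D1)--(D3). The constants in Theorem~\ref{thm1} can be chosen so that the following also holds when $T\le L$. There are deterministic numbers $\bar\psi_n$, centered stationary Gaussian fields $\Gamma_n$, and an event $G_*$ of probability at least $1-L^{-1}$ with these properties.
\begin{itemize}
\item[(i)] \emph{Coherence.} We have $\bar\psi_0=0$ and $|\bar\psi_{n+1}-\bar\psi_n|\le C\eps^2$. On $G_*$,
\[
\|u(t)-u_\infty(\cdot+\bar\psi_{\lfloor t\rfloor})\|_\infty\le C\Lambda,\qquad 0\le t\le T .
\]
\item[(ii)] \emph{Fluctuations.} For $n\le T$ we have $\|\psi_n-\bar\psi_n-\Gamma_n\|_\infty\le C\Lambda^2$ on $G_*$, and
\[
\E\big[|\psi_n(x)-\bar\psi_n-\Gamma_n(x)|^2;G_*\big]\le C(\Lambda\eps\kappa)^2,\qquad x\in\T.
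\]
If $d\ge3$, then $\Var\Gamma_n(x)\le C\eps^2$. As $n\to\infty$, uniformly in $L\ge n$,
\[
\Var\Gamma_n(x)=\eps^2\,\frac{s^2+o(1)}{8\pi\sqrt{d_\parallel d_\perp}}\,\log n\quad(d=2),\qquad
\Var\Gamma_n(x)=\eps^2\,\frac{s^2+o(1)}{\sqrt{2\pi d_\parallel}}\,\sqrt n\quad(d=1).
\]
\item[(iii)] \emph{Sharpness.} If $s>0$, then with probability at least $1-CL^{-1/C}$,
\[
\sup_{0\le t\le T}\dist(u(t))\ge\Lambda/C .
\]
\end{itemize}
\end{theo}

In \S\ref{s3} we decompose the linear evolution over one unit of time. In \S\ref{s4} we rewrite \eqref{co} as a recursion driven by independent noises and estimate its sensitivity to them. Both theorems are proved in \S\ref{s5}. The proofs of the kernel estimates are collected in Appendix~\ref{app}. Throughout, constants do not depend on $\eps$, $L$ or $T$.

\section{Semigroup decomposition and kernel estimates}\label{s3}

\subsection{Consequences of spectral assumptions}

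Choose even cut-off functions $\rho,\tilde\rho\in C_c^\infty(\R^d,[0,1])$ with $\rho=1$ near $0$ and $\tilde\rho=1$ near $\supp\rho$. We take $\supp\tilde\rho$ inside the unit ball, and so small that $\lambda$ is defined and (D2) holds there. A function is called \emph{band-limited} if its Fourier transform is supported in $\supp\rho$. Affine functions are band-limited. For $\nu\in\Omega$ and $1$-periodic $v=v(x_1)$, define
\[
Ae^{i\nu\cdot x}=\tilde\rho\,e^{\lambda}e^{i\nu\cdot x},\qquad
Qe^{i\nu\cdot x}=\tilde\rho\,q_\nu e^{i\nu\cdot x},\qquad
P(ve^{i\nu\cdot x})=\rho\,e^{\lambda}\langle q^{\rm ad}_\nu,v\rangle e^{i\nu\cdot x},
\]
and put $B=e^{\El}-QP$. These operators are real and commute with translations by $\Z^d$. The range of $P$ consists of band-limited functions. Writing $\tilde\rho\,(q_\nu-q_0)=i\nu\cdot q^1_\nu$ with $q^1_\nu$ smooth and compactly supported in $\nu$, we obtain an operator $Q_1$ such that, for band-limited $\psi$,
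\begin{equation}\label{alg}
Q\psi=u_\infty'\psi+Q_1\nabla\psi,\qquad e^{\El}Q\psi=QA\psi,\qquad PQ\psi=\rho(-i\nabla)A\psi .
\end{equation}

\subsection{Kernel estimates}

We measure a field $a$ by the local norm $[a](x)=\|a\|_{C^3(B_1(x))}$, and write $\|a\|=\sup_x[a](x)$. Let $\omega_M(x)=\langle x\rangle^{-M}$. For nonnegative functions we write
\[
F\preceq G\quad\text{if}\quad F\le C_M\,\omega_M*G\ \text{ for every }M>d .
\]
This relation is transitive, and we have
\begin{equation}\label{supconv}
\sup_y\omega_M(x-y)[a](y)\le C_M(\omega_M*[a])(x).
\end{equation}
If $a$ has Fourier support in the unit ball, then $[\nabla^ia]\preceq|a|$ for every $i$. Such a function can also be sampled: for a fixed Schwartz function $k$,
\begin{equation}\label{sample}
a(x)=\sum_{y\in\Z^d}k(x-y)a(y).
\end{equation}

\begin{lem}\label{lem:lin}
There is $\mu>0$ such that, uniformly in $j\ge0$,
\[
[B^jr]\preceq e^{-\mu j}[r].
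\]
Moreover, $[\nabla^iPr]+[\nabla^iQ_1r]\preceq[r]$ for every $i$. For $j\ge1$, the kernel $a_j$ of $A^j$ on $\R^d$ satisfies
\begin{equation}\label{heat}
|\nabla^ia_j(x)|\le C_{i,M}\,j^{-(d+i)/2}\,\omega_M\big((x+j\alpha\eo)/\sqrt j\big).
\end{equation}
Its periodization, also denoted by $a_j$, obeys the same bound with the distance on $\T$ if $j\le L^2$. If $j\ge L^2$, then $|\nabla^i(a_j-L^{-d})|\le C_iL^{-d-i}e^{-j/(CL^2)}$.
\end{lem}

Let $p=2(d+2)/d$. For a sequence of periodic functions indexed by time, $\|\cdot\|_\pp$ with $\pp\in\{2,p\}$ denotes the norm of the Lorentz space $L^{\pp,2}(\{0,\dots,n\}\times\T)$. For $\pp=2$ this is the $L^2$-norm. The relation $F\preceq G$ implies $\|F\|_\pp\le C\|G\|_\pp$. By \eqref{supconv} and H\"older's inequality,
\begin{equation}\label{emb}
\sup\,[a]\le C\|[a]\|_p\le C\|[a]\|_2 .
\end{equation}
We abbreviate $\|b\|^*_\pp=\|[b]+[\nabla^2b]\|_\pp$.

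\begin{lem}\label{lem:heat}
Let $n\le T$, $g_0=0$ and $g_{m+1}=Ag_m+b_m$ for $m<n$, where the $b_m$ are periodic. Then
\begin{gather}
\|[\nabla^2g]\|_\pp\le C\|b\|_\pp^*,\qquad \|[\nabla g]\|_p\le C\|b\|^*_2,\label{h1}\\
\osc g_n\le C\kappa\|b\|_2^*,\qquad \|\nabla g_n\|_\infty\le C\kappa\|b\|_p^* .\label{h2}
\end{gather}
If $T\le L$, then in addition, for $0\le j\le n$ and $z\in\R^d$,
\begin{equation}\label{h3}
\|g_n\|_\infty\le C\kappa\|b\|_2^*,\qquad |g_n(z)-g_{n-j}(z+j\alpha\eo)|\le C\kappa\sqrt j\,\|b\|_p^* .
\end{equation}
\end{lem}

\section{Nonlinear iteration scheme}\label{s4}

We modify $f$ outside a neighborhood of the range of $u_\infty$ so that it is bounded with bounded derivatives. Then \eqref{co} has a global solution. On the events of our theorems this solution stays in the neighborhood, so it also solves the original problem.

\subsection{Perturbation equations}

For band-limited $\psi$ with small gradient, $\Phi_\psi(x)=x-\psi(x)\eo$ is a diffeomorphism. At integer times we represent the solution as
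\begin{equation}\label{rep}
u(n)\circ\Phi_{\psi_n}=u_\infty+Q_1\nabla\psi_n+r_n,\qquad \psi_{n+1}=A\psi_n+Pr_n,\qquad\psi_0=0 .
\end{equation}
The first identity defines $r_n$, and $r_0=0$.

A fixed realization of the noise is not invariant under phase shifts. To restore this invariance, we transport the noise with the phase. The operator $U_\psi g=(1-\partial_1\psi)^{1/2}g\circ\Phi_\psi$ is unitary on $L^2(\T)$, and $\psi_n$ depends only on the noise up to time $n$. Therefore
\[
W_n(t)=U_{\psi_n}\big(W(n+t)-W(n)\big),\qquad 0\le t\le1,\quad 0\le n<T,
\]
are independent cylindrical Wiener processes. (Once \eqref{rep} leaves the small ball of Lemma~\ref{lem:non} below, we stop the recursion and replace $U_{\psi_n}$ by the identity.) Put
\[
\xi_n=\eps(1-\Delta)^{-d-1}W_n,\qquad [\xi_n](x)=\sup_{B_1(x)\times[0,1]}|\xi_n| .
\]
These are continuous Gaussian fields, and $\eps^{-1}[\xi_n](x)$ has Gaussian tails, uniformly in $L$. From now on $\xi=(\xi_n)_{n<T}$ is the underlying random variable.

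Given $(\psi,r,\xi)$, where $\xi$ now stands for a single field vanishing at $t=0$, set
\begin{align*}
u^0&=(u_\infty+Q_1\nabla\psi+r)\circ\Phi_\psi^{-1},\\
\zeta(z,t)&=\int_{\R^d}(1-\Delta_y)^{d+1}\Big[\sigma(z-\Phi_\psi(y))\,(1-\partial_1\psi(y))^{1/2}\Big]\,\xi(y,t)\,dy .
\end{align*}
Let $u$ solve $du=(D\Delta u+c\,\partial_1u+f(u))\,dt+d\zeta$ on $[0,1]$ with $u(0)=u^0$. This is a deterministic parabolic problem for $u-\zeta$. Define
\[
\psi^+=A\psi+Pr,\qquad r^+=u(1)\circ\Phi_{\psi^+}-u_\infty-Q_1\nabla\psi^+,\qquad \Non=r^+-Br .
\]
Adding a constant to $\psi$ translates $u^0$, $\zeta$ and $u$, and adds the same constant to $\psi^+$. It leaves $r^+$ unchanged. Hence $\Non$ depends only on $\ba=(\nabla\psi,r,\xi)$. We write $[\ba]=[\nabla\psi]+[r]+[\xi]$. We regard $\Non$ as a map on the Banach space of periodic triples $\ba$ with $\psi$ band-limited and with norm $\|\ba\|=\sup[\ba]$. In this space $\psi$ may have an affine part.

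For $(\psi,\xi)=(\psi_n,\xi_n)$, unitarity of $U_\psi$ gives $\zeta(t)=\eps\sigma*(W(n+t)-W(n))$. So \eqref{rep} is the recursion
\begin{equation}\label{rec}
\psi_{n+1}=A\psi_n+Pr_n,\qquad r_{n+1}=Br_n+\Non(\ba_n),\qquad \ba_n=(\nabla\psi_n,r_n,\xi_n).
\end{equation}
It commutes with translations by $\Z^d$.

Clearly $\Non(0)=0$. Linearizing at zero gives $\dot u^0=Q\dot\psi+\dot r$ and $\dot u(1)=e^{\El}\dot u^0+\Sigma\dot\xi$, where
\[
\Sigma\xi=\int_0^1e^{(1-t)\El}\,d\big((1-\Delta)^{d+1}\sigma*\xi\big)(t).
\]
By \eqref{alg} we get $\dot r^+=\dot u(1)-Q\dot\psi^+=B\dot r+\Sigma\dot\xi$. Therefore
\begin{equation}\label{DN0}
D\Non(0)\,\dot\ba=\Sigma\dot\xi .
\end{equation}

\begin{lem}\label{lem:non}
The map $\Non$ is $C^2$ on a ball about $0$. On this ball $[D\Non(\ba)\dot\ba]\preceq[\dot\ba]$, and for every $M>d$,
\[
[D^2\Non(\ba)(\dot\ba,\dot\bb)]\le C_M\,(\omega_M*[\dot\ba])\,(\omega_M*[\dot\bb]).
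\]
\end{lem}

Together with \eqref{DN0} and Jensen's inequality, this gives
\begin{equation}\label{quad}
[\Non(\ba)-\Sigma\xi]\preceq[\ba]^2,\qquad [D\Non(\ba)\dot\ba-\Sigma\dot\xi]\preceq\|\ba\|\,[\dot\ba].
\end{equation}

\subsection{The linearization along a noisy solution}

Let $E_m$ be the derivative of $\Non$ with respect to $(\nabla\psi,r)$ at $\ba_m$. We study the linear system
\begin{equation}\label{lin}
\varphi_{m+1}=A\varphi_m+Pw_m,\qquad w_{m+1}=Bw_m+E_m(\nabla\varphi_m,w_m)+F_m .
\end{equation}
The operator $E_m$ is small by \eqref{quad}. It acts on first derivatives of $\varphi$, however, so it is not a small perturbation over long times.

For $i=1,\dots,d$ define the \emph{correctors} $(\chi^i,Y^i)$ by zero initial data and
\begin{equation}\label{cor}
\chi^i_{m+1}=A\chi^i_m+PY^i_m,\qquad Y^i_{m+1}=BY^i_m+E_m(\mathbf e_i+\nabla\chi^i_m,Y^i_m).
\end{equation}
They describe the response to a change of the initial wave vector. Put $Z_m(x)=x+\chi_m(x)$. If $\ell$ is affine, then $A\ell=\ell(\cdot+\alpha\eo)$, and
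\begin{equation}\label{exact}
\varphi_m=(A^m\ell)\circ Z_m,\qquad w_m=Y_m\cdot\nabla\ell
\end{equation}
solves \eqref{lin} with $F=0$.

We control the scheme by the template function
\[
\eta_n=\max\Big\{\max_{m\le n}\|\nabla\psi_m\|_\infty,\ \max_{m\le n}\|\nabla\chi_m\|_\infty,\ \max_{m<T}\|\xi_m\|\Big\},
\]
with $\eta_n=\infty$ if the recursion has stopped. In what follows, $\delta_1>0$ is a sufficiently small constant.

\begin{lem}\label{lem:step}
There is $C_1>1$ such that, if $n\le T$ and $\eta_n\le\delta\le\delta_1$, then
\[
\|r_m\|+\|Y_m\|\le C\delta\quad(m\le n),\qquad \|\chi_{m+1}-\chi_m\|\le C\delta\quad(m<n),
\]
and $\eta_{n+1}\le C_1\delta$ if $n<T$. The bound on $r_m$ uses only the bounds on $\nabla\psi$ and $\xi$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lin} and \eqref{quad},
\[
\|r_{m+1}\|\le C\max_{j\le m}\big(\|\xi_j\|+\|\ba_j\|^2\big),\qquad
\|Y_{m+1}\|\le C\max_{j\le m}\|\ba_j\|\,(1+\|Y_j\|).
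\]
The bounds on $r$ and $Y$ follow by induction. The remaining claims follow from the equations for $\psi$ and $\chi$, since $\|(A-1)\chi\|\le C\|\nabla\chi\|_\infty$.
\end{proof}

When $\eta_n\le\delta_1$, the maps $Z_m$ with $m\le n$ are diffeomorphisms. All derivatives of $Z_m$ and $Z_m^{-1}$ are bounded, because $\chi_m$ is band-limited. The next proposition is the central estimate. It says that \eqref{lin} is a small perturbation of the heat equation in the coordinates $Z_m$.

\begin{prop}\label{prop:reg}
Let $n\le T$ and $\eta_n\le\delta\le\delta_1$. Let $(\varphi_m,w_m)_{m\le n}$ solve \eqref{lin} with zero initial data and periodic $F$. Set
\[
g_m=\varphi_m\circ Z_m^{-1},\qquad b_m=g_{m+1}-Ag_m,\qquad \tilde w_m=w_m-Y_m\cdot(\nabla g_m)\circ Z_m .
\]
Then, for $\pp\in\{2,p\}$,
\begin{gather}
\|b\|_\pp^*+\|[\tilde w]\|_\pp\le C\|[F]\|_\pp,\label{r1}\\
\big\|[b_m\circ Z_{m+1}-P\tilde w_m]\big\|_\pp+\big\|[\tilde w_{m+1}-B\tilde w_m-F_m]\big\|_\pp\le C\delta\|[F]\|_\pp .\label{r2}
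\end{gather}
\end{prop}

\begin{proof}
We first bound the two errors in \eqref{r2} by first derivatives of $g_m$. Let $G_m=[\nabla g_m]\circ Z_m$. The first equation of \eqref{lin} gives
\[
b_m\circ Z_{m+1}-P\tilde w_m=P\big(Y_m\cdot(\nabla g_m)\circ Z_m\big)+I_m,
\]
where
\[
I_m(x)=\int_{\R^d}a_1(x-y)\big\{g_m(y+\chi_m(y))-g_m(y+\chi_{m+1}(x))\big\}\,dy .
\]
By Lemma~\ref{lem:step}, $|\chi_m(y)-\chi_{m+1}(x)|\le C\delta\langle x-y\rangle$. Both arguments of $g_m$ lie within distance $C\langle x-y\rangle$ of $Z_m(x)$. The mean value theorem and \eqref{supconv} give $|I_m|\preceq\delta G_m$.

The same bound holds for all derivatives of $I_m$. A derivative either falls on $a_1$, or it produces a derivative of $\chi_{m+1}$, which is $O(\delta)$, multiplied by a derivative of $Ag_m$. Since $\|Y_m\|\le C\delta$, we obtain
\begin{equation}\label{e1}
[\nabla^i(b_m\circ Z_{m+1}-P\tilde w_m)]\preceq\delta G_m,\qquad i\le2 .
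\end{equation}
The second equation of \eqref{lin} gives
\begin{align*}
\tilde w_{m+1}-B\tilde w_m-F_m={}&B\big(Y_m\cdot(\nabla g_m)\circ Z_m\big)+E_m(\nabla\varphi_m,w_m)\\
&-Y_{m+1}\cdot(A\nabla g_m+\nabla b_m)\circ Z_{m+1}.
\end{align*}
Every term on the right contains a factor $Y$ or $E$. Using \eqref{quad}, \eqref{e1} and $[\nabla\varphi_m]\preceq G_m$, we find
\begin{equation}\label{e2}
[\tilde w_{m+1}-B\tilde w_m-F_m]\preceq\delta\,(G_m+[\tilde w_m]).
\end{equation}

Next we gain a derivative. Estimates \eqref{e1} and \eqref{e2} concern a single step, and they hold whenever $\varphi_m$ is band-limited with bounded gradient. Fix $x$ and $m$, and let $\ell$ be the first-order Taylor polynomial of $g_m$ at $z=Z_m(x)$. Subtract the exact solution $(\ell\circ Z_m,Y_m\cdot\nabla\ell)$ from $(\varphi_m,w_m)$; see \eqref{exact}. This replaces $g_m$ by $g_m-\ell$ and $g_{m+1}$ by $g_{m+1}-A\ell$. It leaves $b_m$, $\tilde w_m$ and $\tilde w_{m+1}$ unchanged. By Taylor's theorem and \eqref{supconv},
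\[
[\nabla(g_m-\ell)](y)\le C_M\langle y-z\rangle^{M+1}\big(\omega_M*[\nabla^2g_m]\big)(z).
\]
We apply \eqref{e1} and \eqref{e2} at the point $x$ with the weight $\omega_{M+d+2}$. It follows that both estimates hold with $G_m$ replaced by $[\nabla^2g_m]\circ Z_m$.

Now take norms. Composition with $Z_m$ is bounded on Lorentz spaces, and $\|[\nabla^2g]\|_\pp\le C\|b\|_\pp^*$ by \eqref{h1}. With the exponential decay of $B^j$ we obtain
\[
\|b\|^*_\pp\le C\|[\tilde w]\|_\pp+C\delta\|b\|^*_\pp,\qquad
\|[\tilde w]\|_\pp\le C\|[F]\|_\pp+C\delta\big(\|b\|^*_\pp+\|[\tilde w]\|_\pp\big).
\]
All these norms are finite, so \eqref{r1} follows when $\delta_1$ is small. Inserting \eqref{r1} into the improved forms of \eqref{e1} and \eqref{e2} gives \eqref{r2}.
\end{proof}

\subsection{Sensitivity to the noise}

The Cameron--Martin directions of $\xi$ are
\[
\dot\xi_m(t)=\eps(1-\Delta)^{-d-1}\int_0^th_m(t')\,dt',\qquad h\in L^2\big(\{0,\dots,T-1\}\times[0,1]\times\T\big).
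\]
The \emph{length} of such a direction is $\|h\|_{L^2}$. Below, a dot denotes the derivative in a direction of length one. By Sobolev's embedding, $\|[\dot\xi]\|_2\le C\eps$.

\begin{prop}\label{prop:sens}
Let $n\le T$ and $\eta_n\le\delta_1$. Then, for $m\le n$,
\[
\max_j\|\dot\xi_j\|+\|\nabla\dot\psi_m\|_\infty\le C\eps,\qquad \osc\dot\psi_m+\|\nabla\dot\chi_m\|_\infty\le C\eps\kappa .
\]
If $T\le L$, then also $\|\dot\psi_m\|_\infty\le C\eps\kappa$, and for $j\le m$ and all $z$,
\begin{equation}\label{chidiff}
\big|\dot\chi_m(Z_m^{-1}(z))-\dot\chi_{m-j}(Z_{m-j}^{-1}(z+j\alpha\eo))\big|\le C\eps\kappa\sqrt j .
\end{equation}
\end{prop}

\begin{proof}
The pair $(\dot\psi,\dot r)$ solves \eqref{lin} with $F_m=D_\xi\Non(\ba_m)\dot\xi_m$, and $\|[F]\|_2\le C\eps$. Proposition~\ref{prop:reg} with $\pp=2$, together with Lemma~\ref{lem:heat} and \eqref{emb}, gives the bounds on $\dot\psi$. It also gives
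\[
\|[\dot\ba]\|_p=\big\|[\nabla\dot\psi]+[\dot r]+[\dot\xi]\big\|_p\le C\eps .
\]
Differentiating \eqref{cor}, we see that $(\dot\chi^i,\dot Y^i)$ solves \eqref{lin} with
\[
F_m=D^2\Non(\ba_m)\big(\dot\ba_m,(\mathbf e_i+\nabla\chi^i_m,Y^i_m,0)\big).
\]
By Lemmas~\ref{lem:non} and~\ref{lem:step}, $[F_m]\preceq[\dot\ba_m]$, so $\|[F]\|_p\le C\eps$. Proposition~\ref{prop:reg} with $\pp=p$, together with \eqref{h2} and \eqref{h3}, gives the bounds on $\dot\chi$.
\end{proof}

\section{Nonlinear stability analysis}\label{s5}

Set $R=10\sqrt{(d+1)\log(LT)}$. The bounds of Proposition~\ref{prop:sens} hold only where $\eta_n$ is small, so we need a local form of Gaussian concentration.

\begin{lem}\label{lem:conc}
Let $\Pb(G)\ge\frac12$ and $\gamma>0$. Let $X$ be a random variable on $G$ with $|X|\le(LT)^3\gamma$. Suppose that $|X(\xi)-X(\xi')|\le\gamma t$ whenever $\xi,\xi'\in G$ differ by a direction of length $t\le R$. Then $\bar X=\E[X\,|\,G]$ satisfies
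\[
\E\big[|X-\bar X|^2;G\big]\le C\gamma^2,\qquad \Pb\big(G\cap\{|X-\bar X|>C\gamma R\}\big)\le C(LT)^{-25(d+1)} .
\]
\end{lem}

\begin{proof}
Borell's inequality \cite{BOR} implies that, for any event of probability at least $\frac14$, the points at Cameron--Martin distance more than $t$ from it have probability at most $Ce^{-t^2/4}$. Let $X_*$ be a median of $X$ conditioned on $G$. We apply the inequality to $G\cap\{X\le X_*\}$ and to $G\cap\{X\ge X_*\}$, and obtain
\[
\Pb(G\cap\{|X-X_*|>\gamma t\})\le Ce^{-t^2/4},\qquad t\le R .
\]
Since $e^{-R^2/4}=(LT)^{-25(d+1)}$, the bound on $|X|$ gives $\E[|X-X_*|^2;G]\le C\gamma^2$. Hence $|\bar X-X_*|\le C\gamma$, and both claims follow.
\end{proof}

We will apply this lemma to at most $C(LT)^{d+2}$ variables at once. For large $T_0$, their exceptional sets have total probability at most $(LT)^{-10}$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
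Let $\delta=K\Lambda$, where the large constant $K$ is fixed below. We take $\Lambda_0\le\delta_1/(2K)$, and $T_0$ large depending on $K$. Until $K$ is fixed, the constants $C$ do not depend on it.

By Proposition~\ref{prop:sens}, $\eta_n$ changes at rate at most $C\eps\kappa$ along Cameron--Martin segments, as long as $\eta_n\le\delta_1$. For large $K$ we have $C\eps\kappa R\le\delta/4$. By continuity,
\begin{equation}\label{seg}
\text{segments of length at most $R$ that start in $\{\eta_n\le\delta/2\}$ stay in $\{\eta_n\le\delta\}$.}
\end{equation}

We also use stationarity. Let $G\subset\{\eta_n\le\delta\}$ be invariant under translations of the noise by $\Z^d$. Then the functions $x\mapsto\E[\psi_n(x)\,|\,G]$ and $x\mapsto\E[\chi_n(x)\,|\,G]$ are $\Z^d$-periodic and band-limited. Hence they are constant, and
\begin{equation}\label{mean0}
\E[\nabla\psi_n\,|\,G]=0,\qquad\E[\nabla\chi_n\,|\,G]=0 .
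\end{equation}

Let $\delta'=\delta/(2C_1)$. We prove by induction that
\begin{equation}\label{key}
\Pb(\eta_n>\delta')\le(n+1)(LT)^{-5},\qquad 0\le n\le T .
\end{equation}
Outside an event of probability $(LT)^{-5}$ we have $\max_m\|\xi_m\|\le C\eps\sqrt{\log(LT)}$. This proves \eqref{key} for $n=0$ when $K$ is large.

Suppose that \eqref{key} holds for some $n<T$. By Lemma~\ref{lem:step}, the event $G=\{\eta_{n+1}\le\delta/2\}$ contains $\{\eta_n\le\delta'\}$, so $\Pb(G)\ge\frac12$. Consider the components of $\nabla\psi_{n+1}(x)$ and $\nabla\chi_{n+1}(x)$ at the points $x\in\Z^d$. They are bounded by $\delta$ on $G$. By \eqref{seg} and Proposition~\ref{prop:sens}, Lemma~\ref{lem:conc} applies to them with $\gamma=C\eps\kappa$. Their means vanish by \eqref{mean0}. With \eqref{sample}, we conclude that
\[
\|\nabla\psi_{n+1}\|_\infty+\|\nabla\chi_{n+1}\|_\infty\le C\eps\kappa R\le C\Lambda
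\]
on $G$, outside an event of probability $(LT)^{-10}$. We now fix $K$ so large that $C\Lambda\le\delta'$. This proves \eqref{key} for $n+1$.

From now on $G=\{\eta_T\le\delta/2\}$, so that $\Pb(G)\ge1-(LT)^{-3}$. For $x\in\Z^d$ we apply Lemma~\ref{lem:conc} to $\nabla\psi_n(x)$ with $\gamma=C\eps$, and to $\psi_n(x)-\psi_n(0)$ with $\gamma=C\eps\kappa$. Both have mean zero and are bounded by $CL\delta$. By \eqref{sample} and Lemma~\ref{lem:step}, with probability at least $1-(LT)^{-2}$ we have, for all $n\le T$,
\begin{equation}\label{final}
\|\nabla\psi_n\|+\|r_n\|\le C\eps\sqrt{\log(LT)},\qquad \osc\psi_n\le C\Lambda .
\end{equation}
In view of \eqref{rep}, this is the second assertion of the theorem.

For any $a\in\R$, \eqref{rep} gives $\|u(n)-u_\infty(\cdot+a)\|_\infty\le C(\|\psi_n-a\|_\infty+\Lambda)$. On $G$, the forcing $\zeta$ and its spatial derivatives are $O(\Lambda)$. Gronwall's inequality therefore yields
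\begin{equation}\label{between}
\|u(t)-u_\infty(\cdot+a)\|_\infty\le C\big(\|\psi_n-a\|_\infty+\Lambda\big),\qquad n\le t\le\min\{n+1,T\}.
\end{equation}
Taking $a=\psi_n(0)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We keep $K$, $\delta=K\Lambda$ and $G$ from the previous proof. Let $r^0_0=0$ and $r^0_{m+1}=Br_m^0+\Sigma\xi_m$. By \eqref{quad},
\begin{equation}\label{r0}
[r_n-r_n^0]\preceq\sum_{m<n}e^{-\mu(n-m)}[\ba_m]^2 .
\end{equation}

\emph{Step 1: the characteristics are nearly deterministic.} For $x\in\Z^d$ and $j\le n\le T$, define $y_j=x+j\alpha\eo+\beta_{n,j}(x)$ by
\[
Z_{n-j}(y_j)=Z_n(x)+j\alpha\eo .
\]
Equivalently, $\beta_{n,j}=\chi_n(x)-\chi_{n-j}(y_j)$. Thus $\beta_{n,0}=0$, and Lemma~\ref{lem:step} gives $|\beta_{n,j+1}-\beta_{n,j}|\le C\delta$. Differentiating, we find $\nabla Z_{n-j}(y_j)\,\dot\beta_{n,j}=\dot\chi_n(x)-\dot\chi_{n-j}(y_j)$. Hence $|\dot\beta_{n,j}|\le C\eps\kappa\sqrt j$ by \eqref{chidiff}.

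The mean $\bar\beta_{n,j}=\E[\beta_{n,j}(x)\,|\,G]$ does not depend on $x\in\Z^d$. Let $G'$ be the part of $G$ on which
\begin{equation}\label{beta}
|\beta_{n,j}(x)-\bar\beta_{n,j}|\le C\delta\sqrt j\qquad\text{for all }x,j,n,
\end{equation}
and put $G''=G'\cap(-G')$. By Lemma~\ref{lem:conc}, $\Pb(G'')\ge1-L^{-2}$ for a suitable $C$. The event $G''$ is invariant under integer translations and under $\xi\mapsto-\xi$. Along segments of length at most $R$ that start in $G''$, we have $\eta_T\le\delta$, and \eqref{beta} holds with a larger constant. We define $\bar\psi_n=\E[\psi_n(x)\,|\,G'']$, which does not depend on $x$.

\emph{Step 2: Gaussian approximation.} Define
\[
\Gamma_n(x)=\sum_{m=0}^{n-2}\Gamma_{n,m}(x+\bar\beta_{n,n-1-m}),\qquad
\Gamma_{n,m}=\sum_{i+j=n-2-m}A^jPB^i\Sigma\xi_m .
\]
This field is band-limited and linear in $\xi$. Without the shifts $\bar\beta$, it would be the phase of the linearized recursion. We claim that, along the segments just described,
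\begin{equation}\label{err}
|\dot\psi_n(x)-\dot\Gamma_n(x)|\le C\delta\eps\kappa,\qquad x\in\Z^d .
\end{equation}

Apply Proposition~\ref{prop:reg} to $(\dot\psi,\dot r)$. By \eqref{quad}, $\|[F-\Sigma\dot\xi]\|_2\le C\delta\eps$. So \eqref{r2} gives $\|[\tilde w-\dot r^0]\|_2\le C\delta\eps$, and then
\[
\big\|[b_m\circ Z_{m+1}-P\dot r_m^0]\big\|_2\le C\delta\eps .
\]
We have $\dot\psi_n(x)=\sum_{j<n}(A^jb_{n-1-j})(Z_n(x))$. In the $j$-th convolution we substitute $z=Z_{n-j}(y)$, whose Jacobian is $1+O(\delta)$. Since $\sum_{j\le T}\|a_j\|_{L^2(\T)}^2\le C\kappa^2$, we obtain
\[
\dot\psi_n(x)=P\dot r^0_{n-1}(x)+\sum_{j=1}^{n-1}\int_\T a_j\big(Z_n(x)-Z_{n-j}(y)\big)\,P\dot r^0_{n-1-j}(y)\,dy+O(\delta\eps\kappa).
\]
By the definition of $y_j$,
\[
Z_n(x)-Z_{n-j}(y)=x+\beta_{n,j}-y+O(\delta|y-y_j|).
\]
By \eqref{heat}, dropping the last term changes the kernel by at most $C\delta j^{-d/4}$ in $L^2(\T)$. Therefore
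\[
\dot\psi_n(x)=\sum_{i+j\le n-2}\big(A^jPB^i\Sigma\dot\xi_{n-2-i-j}\big)(x+\beta_{n,j})+O(\delta\eps\kappa).
\]
Finally we replace $\beta_{n,j}$ by $\bar\beta_{n,i+j+1}$. These differ by at most $C\delta(\sqrt j+i+1)$. Since $\|\nabla A^jPv\|_\infty\le C(1+j)^{-d/4-1/2}\|[v]\|_{L^2(\T)}$, the replacement costs at most
\[
C\delta\sum_{i+j\le n-2}(i+1)e^{-\mu i}(1+j)^{-d/4}\,\|[\dot\xi_{n-2-i-j}]\|_{L^2(\T)}\le C\delta\eps\kappa .
\]
This proves \eqref{err}.

On $G''$ we have the crude bound $|\psi_n-\Gamma_n|\le CT^2\delta^2$, by \eqref{r0} and $|\bar\beta_{n,j}|\le C\delta j$. Moreover, $\E[\Gamma_n\,|\,G'']=0$ by symmetry. So Lemma~\ref{lem:conc} applies on $G''$ to $\psi_n(x)-\Gamma_n(x)$ with $\gamma=C\delta\eps\kappa$, and the mean is $\bar\psi_n$. With \eqref{sample}, this gives both error bounds in (ii).

The lemma also applies to $\psi_n(x)$ with $\gamma=C\eps\kappa$, and gives $\|\psi_n-\bar\psi_n\|_\infty\le C\Lambda$. Then \eqref{between} yields the estimate on $u$ in (i). We let $G_*$ be the part of $G''$ on which these uniform bounds and \eqref{final} hold.

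\emph{Step 3: the speed.} Let $S$ be the supremum of $\E[\,[\ba_m](x)^2\,|\,G'']$ over $m<T$ and $x$. The contribution of $\xi$ is at most $C\eps^2$. So is that of $\nabla\psi$, by Lemma~\ref{lem:conc} and \eqref{mean0}. Since $[r_n]\preceq\sum_{m<n}e^{-\mu(n-m)}([\xi_m]+\delta[\ba_m])$, we get $S\le C\eps^2+C\delta^2S$. Hence $S\le C\eps^2$. By symmetry $\E[r_n^0\,|\,G'']=0$, so \eqref{r0} gives
\[
|\bar\psi_{n+1}-\bar\psi_n|=\big|P\,\E[r_n-r_n^0\,|\,G'']\big|\le C\eps^2 .
\]

\emph{Step 4: the law of $\Gamma_n$.} At Bloch frequency $\nu$, the operator $\sum_{i+j=J-1}A^jPB^i$ acts as $e^{J\lambda}\big(1-(1-\rho)^J\big)\langle q_\nu^{\rm ad},\cdot\rangle$. Distinct frequencies are uncorrelated, so each $\Gamma_{n,m}$ is stationary. These fields are independent, so the deterministic shifts do not affect the law of their sum. We obtain
\begin{equation}\label{cov}
\E\,\Gamma_n(x)\Gamma_n(0)=\frac{\eps^2}{L^d}\sum_{\nu\in\frac{2\pi}L\Z^d}e^{i\nu\cdot x}s(\nu)^2\int_1^n\big(1-(1-\rho(\nu))^{\lfloor t\rfloor}\big)^2e^{2t\re\lambda(\nu)}\,dt .
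\end{equation}
For $x=0$, the normalized sum over $\nu$ at time $t$ is at most $Ct^{-d/2}$. As $t\to\infty$ with $L\ge t$, it equals $(s^2+o(1))(8\pi t)^{-d/2}(d_\parallel d_\perp^{d-1})^{-1/2}$. This gives the variances in (ii).

\emph{Step 5: the lower bound.} Let $s>0$. Let $\Pi$ be a Fourier multiplier with a smooth even symbol that equals $1$ near $0$ and is supported where $\rho=1$. By \eqref{cov}, the field $\Pi\Gamma_T$ has variance comparable to $\eps^2\kappa^2$. The argument for \eqref{heat} bounds its covariance at distance $|x|$ on $\T$ by $C\eps^2\int_1^Tt^{-d/2}\omega_M(|x|/\sqrt t)\,dt$. For $|x|\ge L^{2/3}$ and $T_0$ large, this is at most half the variance.

There are at least $L^{1/3}/2$ points at mutual distance at least $L^{2/3}$. Sudakov's minoration \cite[Theorem~3.18]{LT} states that $k$ centered jointly Gaussian variables at mutual $L^2$-distance at least $a$ have expected maximum at least $a\sqrt{\log k}/C$. We apply it to $\pm\Pi\Gamma_T$ and use Gaussian concentration of the maximum. This gives
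\begin{equation}\label{sud}
\osc\Pi\Gamma_T\ge\Lambda/C\qquad\text{with probability at least }1-CL^{-1/C}.
\end{equation}

Let $n=T-1$. On $G_*$, Taylor expansion in \eqref{rep} and \eqref{alg} give, uniformly in $x$,
\[
u(x-\bar\psi_n\eo,n)=u_\infty+Q(\psi_n-\bar\psi_n)+r_n+O(\Lambda^2).
\]
The infimum in $\dist(u(n))$ is attained at some $\bar\psi_n+a$ with $|a|\le C\Lambda$, because $u_\infty$ is periodic and nonconstant. Since $Q1=u_\infty'$, it follows that
\[
\|Q(\psi_n-\bar\psi_n-a)+r_n\|_\infty\le\dist(u(n))+C\Lambda^2 .
\]
Apply $\Pi P$. By \eqref{alg} and \eqref{rec}, the function on the left becomes $\Pi\psi_T-\bar\psi_n-a$. Together with (ii), this yields $\osc\Pi\Gamma_T\le C\dist(u(n))+C\Lambda^2$. Now (iii) follows from \eqref{sud} when $\Lambda_0$ is small.
\end{proof}

\begin{rem}
Part (iii) shows that the factors $\kappa$ and $\sqrt{\log L}$ cannot be removed from the distance to the wave train. In the plane the phase is logarithmically correlated. Its typical size is $\eps\sqrt{\log T}$, while its maximum for $L=T$ is of order $\eps\log T$. Uniform closeness is thus lost through rare accumulations of small fluctuations over many scales. At that time the local distortion in Theorem~\ref{thm1} is still only $O(\sqrt\eps)$.
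\end{rem}

\appendix
\section{Proof of kernel estimates}\label{app}

\subsection{Proof of Lemma~\ref{lem:lin}}

The Bloch symbol of $B$ is $B_\nu=e^{\El_\nu}-\rho\,e^{\lambda}\langle q^{\rm ad}_\nu,\cdot\rangle q_\nu$. It has the spectrum of $e^{\El_\nu}$, except that $e^{\lambda}$ is replaced by $(1-\rho)e^{\lambda}$. By (D1)--(D3), its spectral radius is less than one for each $\nu\in\Omega$.

Since $D$ is positive definite, parabolic energy estimates show that $B_\nu$ has a smooth kernel. This kernel and all its derivatives in $x_1$, $y_1$ and $\nu$ decay rapidly as $|\nu_\perp|\to\infty$. By compactness, $\|B_\nu^j\|\le Ce^{-2\mu j}$ uniformly on $\Omega$, for some $\mu>0$. Each $\nu$-derivative of $B_\nu^j$ costs at most a factor $Cj$. For $j\ge1$, the kernel of $B^j$ is
\[
(2\pi)^{-d}\int_\Omega e^{i\nu\cdot(x-y)}B^j_\nu(x_1,y_1)\,d\nu,
\]
and the integrand is $2\pi$-periodic in $\nu_1$. Integration by parts bounds this kernel and its $x$-derivatives by $C_Me^{-\mu j}\omega_M(x-y)$. The same argument applies to $P$ and $Q_1$.

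Let $\tilde A(\nu)=\tilde\rho(\nu)e^{\lambda(\nu)-i\alpha\nu_1}$. Then $|\tilde A|\le e^{-\theta|\nu|^2}$ and $\nabla\tilde A=O(|\nu|)$. So the functions $\nu\mapsto\tilde A(\nu/\sqrt j)^j$ are bounded in the Schwartz class, which gives \eqref{heat}. The bounds on $\T$ follow by periodizing \eqref{heat} when $j\le L^2$, and by summing the Fourier series when $j\ge L^2$. \qed

\subsection{Proof of Lemma~\ref{lem:heat}}

Write $g_n=b_{n-1}+\hat g_n$, where $\hat g_n=\sum_{j=1}^{n-1}a_j*b_{n-1-j}$. The term $b_{n-1}$ satisfies all the bounds by \eqref{emb}. For $\hat g$ we may drop the brackets, because its Fourier support lies in the unit ball.

The shear $(m,x)\mapsto(m,x+m\alpha\eo)$ preserves all our norms. After it, $b\mapsto\partial_i\partial_k\hat g$ is, up to a time shift, the multiplier $-\nu_i\nu_k\tilde A(\nu)/(e^{i\tau}-\tilde A(\nu))$. For $|\tau|\le\pi$ and $\nu\in\supp\tilde\rho$,
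\[
|e^{i\tau}-\tilde A(\nu)|\ge(|\tau|+|\nu|^2)/C .
\]
Hence the derivative $\partial_\tau^a\partial_\nu^\beta$ of the multiplier is $O\big((|\tau|^{1/2}+|\nu|)^{-2a-|\beta|}\big)$. By the Marcinkiewicz multiplier theorem and transference \cite{GRA}, it is bounded on $L^q(\Z\times\T)$ for $1<q<\infty$, uniformly in $L$. Real interpolation gives the first bound in \eqref{h1}.

By Lemma~\ref{lem:lin}, $\sum_{j\le T}\|a_j-L^{-d}\|_{L^2(\T)}^2\le C\kappa^2$. If $T\le L$, the same holds without subtracting $L^{-d}$. The Cauchy--Schwarz inequality gives the first bounds in \eqref{h2} and \eqref{h3}.

For the remaining bounds, regard $\nabla^ia_j(x)$ as a function on $\{1,\dots,J\}\times\T$ with $J\le T$. Here either $i=1$, or $i=0$ and $T\le L$. Let $\varrho_*=\min\{\sqrt J,L\}$. By Lemma~\ref{lem:lin}, the set $\{|\nabla^ia|>\varrho^{-d-i}\}$ is empty for $\varrho<1/C$. Its measure is at most $C\varrho^{d+2}$ for $\varrho\le\varrho_*$, and at most $C\varrho_*^{d+2}(\varrho/\varrho_*)^{1/4}$ for $\varrho\ge\varrho_*$.

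In particular, $\nabla a$ is bounded in weak $L^{(d+2)/(d+1)}$. By O'Neil's inequality \cite{ONE}, convolution with it maps $L^2$ to $L^{p,2}$. This proves the second bound in \eqref{h1}. The dual exponent of $p$ is $p'=2(d+2)/(d+4)$, and summing over dyadic levels gives
\[
\|\nabla^ia\|_{L^{p',2}}^2\le C\sum_{\substack{1\le\varrho\le\varrho_*\\ \varrho\text{ dyadic}}}\varrho^{4-2i-d}\le CJ^{1-i}\kappa^2 .
\]
H\"older's inequality for Lorentz spaces, with $i=1$, now gives the second bound in \eqref{h2}.

Finally, write $g_n=A^jg_{n-j}+\sum_{m<j}A^mb_{n-1-m}$. The sum is at most $C\kappa\sqrt j\,\|b\|_p^*$, by the case $i=0$ with $J=j$. Since $\int a_j=1$, estimate \eqref{heat} gives
\[
|A^jg_{n-j}(z)-g_{n-j}(z+j\alpha\eo)|\le C\sqrt j\,\|\nabla g_{n-j}\|_\infty .
\]
With \eqref{h2}, this proves the second bound in \eqref{h3}. \qed

\subsection{Proof of Lemma~\ref{lem:non}}

Fix $x_0$, $M$ and a small $\ba$. Take directions $\dot\ba_1,\dot\ba_2,\dot\ba_3$ with $[\dot\ba_i](y)\le\langle y-x_0\rangle^M$, and consider the family $\ba+\sum_i\tau_i\dot\ba_i$. Since $\Non$ ignores constants added to the phase, we may assume that $\psi$ and all $\dot\psi_i$ vanish at $x_0$. Call a function \emph{tame} if it is bounded by $C\langle y-x_0\rangle^{M'}$, where $C$ and $M'$ depend only on $M$ and on the number of derivatives taken.

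The $\dot\psi_i$ are band-limited, so they and all their derivatives are tame. The map $\Phi_\psi$ is bi-Lipschitz, has bounded derivatives, and fixes $x_0$. By the chain rule, the $\tau$-derivatives of $u^0$ of order at most three are tame at $\tau=0$. This uses three derivatives of $r$. The same holds for $\zeta$ and all its spatial derivatives.

The function $v=u-\zeta$ solves
\[
v_t=(D\Delta+c\,\partial_1)(v+\zeta)+f(v+\zeta),\qquad v(0)=u^0,
\]
and is bounded on $[0,1]$. Its $\tau$-derivatives solve linear systems with principal part $D\Delta+c\,\partial_1$ and the bounded coefficient $f'(u)$. By induction on the order, their data and sources are tame. The semigroup of $D\Delta+c\,\partial_1$ has a Gaussian kernel. So Duhamel's formula and Gronwall's inequality in polynomially weighted supremum norms show that these derivatives are tame on $[0,1]$. Parabolic smoothing then gives tame bounds for all their spatial derivatives at $t=1$.

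Finally, $|\psi^+(x_0)|\le C$, and the $\tau$-derivatives of $\psi^+$ are tame together with all their spatial derivatives. Hence the $\tau$-derivatives of $r^+$ of order at most three are bounded in $C^3(B_1(x_0))$. By multilinearity, for $1\le k\le3$,
\[
[D^k\Non(\ba)(\dot\ba_1,\dots,\dot\ba_k)](x_0)\le C_M\prod_{i=1}^k\sup_y\omega_M(x_0-y)[\dot\ba_i](y).
\]
The case $k=3$ shows that $\Non$ is $C^2$. The cases $k=1,2$, together with \eqref{supconv}, give the stated bounds. \qed

\end{document}
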